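# Weighted Alexandrov–Fenchel inequalities in hyperbolic space without static convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I_j=\int_\Sigma\cosh r\,E_j\,d\mu$ be the weighted curvature integrals of a domain in $\mathbb H^{n+1}$. Xu and Bi–Hu recently proved the sharp comparisons between any two of them for domains that are convex and static convex. We prove all these comparisons, with rigidity, for star-shaped $\ell$-convex domains, where $\ell$ is the higher index. This is the strong form of the Hu–Li conjecture, and our hypothesis is weaker than the conjectured one. We also weaken the hypotheses of the Bi–Hu inequality $I_k^2\ge I_{k-1}I_{k+1}$, and show that for $k\le n-2$ this inequality can fail for strictly convex domains.

## 1. Introduction

Throughout, $n\ge2$ and $\Omega\subset\mathbb H^{n+1}$ is a compact domain with smooth connected boundary $\Sigma$. We write $g,\nu,h,\kappa$ for the induced metric, outward normal, second fundamental form and principal curvatures. Let $E_j=\binom nj^{-1}\sigma_j(\kappa)$, and let $T_j$ be the Newton tensors: $T_0=\mathrm{Id}$, $T_j=\sigma_j\mathrm{Id}-hT_{j-1}$. Fix a point $p$, let $r=\operatorname{dist}(\cdot,p)$, and put
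$$V=\cosh r,\qquad u=\partial_\nu V,\qquad a=u/V\in(-1,1),\qquad S=Vh-ug .$$
The weighted curvature integrals are
$$I_{-1}=(n+1)\int_\Omega V\,d\mathrm{vol},\qquad I_j=\int_\Sigma VE_j\,d\mu\quad(0\le j\le n).$$
On the ball $B_R(p)$ they take the values
$$b_j(R)=\omega_n\sinh^{n-j}R\,\cosh^{j+1}R,\qquad \omega_n=|\mathbb S^n|,$$
which are strictly increasing in $R$.

In any dimension, $\Gamma_\ell=\{\sigma_1,\dots,\sigma_\ell>0\}$ is the Gårding cone, and $\Gamma_0$ is the whole space. The domain is *star-shaped* if $u>0$, *$\ell$-convex* if $\kappa\in\overline\Gamma_\ell$, and *static convex* if $S\ge0$.

### Previous results

For $-1\le j<\ell\le n$, consider the comparison
$$I_j(\Omega)=b_j(R)\quad\Longrightarrow\quad I_\ell(\Omega)\ge b_\ell(R).\tag{1.1}$$
Hu and Li conjectured (1.1) in two forms:

* for static convex domains with $p$ in the interior [HL, Conjecture 1.1];
* in the strong form, for all star-shaped $\ell$-convex domains [HL, Conjecture 1.2].

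They proved the first form for $j=-1$. Xu [Xu] and Bi–Hu [BH, Theorem 1.2] proved it for all pairs, assuming $h\ge0$ and $S\ge0$, with $p$ arbitrary. To my knowledge, the strong form was known only for the pair $(-1,0)$, by Li–Xu [LX], and for $(-1,1)$ under strict mean convexity, by Scheuer–Xia [SX]. For the unweighted quermassintegrals, Wei–Zhang [WZ] recently proved the analogous comparisons for convex bodies.

Both [Xu] and [BH] derive (1.1) from the three-term inequality
$$I_k^2\ge I_{k-1}I_{k+1}.\tag{1.2}$$
Xu proves (1.2) under $h\ge0$ and $S\ge0$. For $2\le k\le n-1$, Bi and Hu prove it under $S\ge0$ and $\kappa\in\Gamma_k\cap\overline\Gamma_{k+1}$. For $k=1$ they need only $ST_1\ge0$ [BH, Theorem 1.1].

### New results

Put $\tilde\kappa=(\kappa_1,\dots,\kappa_n,a)\in\mathbb R^{n+1}$.

**Theorem A.** *Let $-1\le j<\ell\le n$. Suppose that $\Omega$ is star-shaped and $\tilde\kappa\in\overline\Gamma_\ell$ on $\Sigma$. Then $I_j(\Omega)>0$ and (1.1) holds, with equality if and only if $\Omega=B_R(p)$.*

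Since $\sigma_i(\tilde\kappa)=\sigma_i(\kappa)+a\sigma_{i-1}(\kappa)$, every star-shaped $\ell$-convex domain satisfies the hypothesis. Thus **the strong Hu–Li conjecture holds for all pairs of indices.** In particular, (1.1) holds for every convex domain with $p$ in its interior. The hypothesis of Theorem A even allows $E_\ell$ to change sign (Section 8). It does require $p$ to be interior, so the exterior-centre case of [Xu] and [BH] is not contained in it.

**Corollary.** *Let $2\le\ell\le n$, and let $\Omega$ be star-shaped and $\ell$-convex with $|\Sigma|=\omega_n\sinh^nR$. Then $I_\ell(\Omega)\ge b_\ell(R)$, with equality if and only if $\Omega=B_R(p)$.*

This is the area case of [HL, Conjecture 1.12]. It was proved for horospherically convex domains and odd $\ell$ by Ge–Wang–Wu [GWW], and for static convex domains in [HL].

We also improve the three-term theorem of [BH].

**Theorem B.** *Let $2\le k\le n-1$ and let $p$ be arbitrary. If $T_{k-1}>0$ and $ST_k\ge0$ on $\Sigma$, then (1.2) holds, with equality if and only if $\Omega$ is a geodesic ball.*

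These hypotheses are the direct analogue of the one known for $k=1$. They follow from those of [BH, Theorem 1.1]. For $k\le n-2$ they are strictly weaker, since $E_{k+1}$ may change sign (Section 8).

Finally, the route through (1.2) cannot give Theorem A, even for convex domains.

**Proposition C.** *For each $0\le k\le n-2$ there is a domain with $h>0$ and $p$ in its interior such that $I_k^2<I_{k-1}I_{k+1}$.*

### Method

We use an expanding flow together with Newton's inequality, as Guan and Li [GL] did in Euclidean space. The open-and-closed argument for the equality case is also modelled on theirs. The a priori estimates follow the pattern of Gerhardt [Ge].

The new ingredient is the speed, which is essentially $E_{k-1}(\kappa)/E_k(\tilde\kappa)$. With this speed, a negative deficit would grow in absolute value like $e^{nt}$. A gradient estimate shows that it can be at most of order $e^{(n-1)t}$, so the deficit cannot be negative.

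## 2. Preliminaries

We use the following standard facts about symmetric functions of $x\in\mathbb R^m$; see [HS, §2] and [HL, §2.1]. Here $(x|i)$ omits the $i$th entry, and $E_{-1}=E_{m+1}=0$.

**(F1)** Newton's inequality $E_{j-1}E_{j+1}\le E_j^2$ holds for all real $x$. Hence on $\Gamma_k$ we have $E_{k+1}/E_k\le E_k/E_{k-1}\le\dots\le E_1$.

**(F2)** The cone $\Gamma_k$ is convex, its closure is $\{\sigma_1,\dots,\sigma_k\ge0\}$, and $\overline\Gamma_k+(0,\infty)^m\subset\Gamma_k$. The function $\sigma_k^{1/k}$ is concave on $\Gamma_k$ and vanishes on its boundary. If $x\in\Gamma_k$, then $(x|i)\in\Gamma_{k-1}$.

**(F3)** The quotient $\Phi=E_k/E_{k-1}$ is concave on $\Gamma_{k-1}$. Its partial derivatives $\Phi^i$ are nonnegative there and positive on $\Gamma_k$. Moreover, on $\Gamma_{k-1}$,
$$\sum_i\Phi^i=k-(k-1)\Phi\frac{E_{k-2}}{E_{k-1}},\qquad \sum_i\Phi^ix_i^2=(m-k+1)\Phi^2-(m-k)\frac{E_{k+1}}{E_{k-1}}\ge\Phi^2 .$$

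From now on $E_j=E_j(\kappa)$, and
$$\tilde E_j=E_j(\tilde\kappa)=\frac{(n+1-j)E_j+jaE_{j-1}}{n+1}.$$
We need the Minkowski formulas, and the first variation under a normal speed $f$ [HL, §2.2 and Proposition 3.1]:
$$\int_\Sigma aVE_j\,d\mu=I_{j-1}\quad(0\le j\le n),\tag{2.1}$$
$$\frac d{dt}I_j=(n+1)\int_\Sigma V\tilde E_{j+1}\,f\,d\mu\quad(-1\le j\le n).\tag{2.2}$$
Geometrically, $\tilde\kappa$ lists the principal curvatures of $\Sigma\times\mathbb R$ in the warped product $\mathbb H^{n+1}\times_V\mathbb R=\mathbb H^{n+2}$.

Let $\pi(\exp_p(r\xi))=\sinh r\,\xi\in\mathbb R^{n+1}$ and $K=\pi(\Omega)$. Let $\hat h$ and $\hat u$ be the Euclidean second fundamental form and support function of $\partial K$. By [LX, §2] (see also [BH, §§3–4]),
$$I_{-1}=(n+1)|K|,\quad |\partial K|=\int_\Sigma\sqrt{V^2-u^2}\,d\mu,\quad S=\sqrt{V^2-u^2}\;\hat h,\quad a=\frac{\hat u}{\sqrt{1+\hat u^2}}.\tag{2.3}$$

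**Lemma 2.1.** *A star-shaped domain with $\tilde\kappa\in\overline\Gamma_k$ is a smooth limit of star-shaped domains with $\tilde\kappa\in\Gamma_k$. The same holds with $\kappa$ in place of $\tilde\kappa$.*

*Proof.* Work in the Poincaré ball centred at $p$, with position vector $z$. Let $\kappa_i^E$ be the Euclidean principal curvatures and $u^E>0$ the Euclidean support function. Then
$$\kappa_i=\tfrac12(1-|z|^2)\kappa_i^E+u^E,\qquad a=\frac{2u^E}{1+|z|^2}.$$
Dilate by a factor $s>1$ close to $1$. Then $a$ increases, and $\kappa_i$ becomes $\gamma\kappa_i+(s-\gamma)u^E$, where $\gamma=\frac{1-s^2|z|^2}{s(1-|z|^2)}\in(0,1)$. So the new $\tilde\kappa$ lies in $\gamma\tilde\kappa+(0,\infty)^{n+1}$, and (F2) applies. ∎

## 3. A pointwise inequality

In Sections 3–5, fix $1\le k\le n$ and let $\mathcal D=\{(\kappa,a)\in\Gamma_k:a>0\}$. On this convex cone $\kappa\in\Gamma_{k-1}$, so we may define
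$$F=\frac{E_k}{E_{k-1}},\qquad G_0=\frac{\tilde E_k}{E_{k-1}}=\frac{(n+1-k)F+ka}{n+1}>0 .$$
In particular $F>-ka$. For $R>0$ put $\tau=\tanh R$ and
$$\lambda=\frac{b_k'(R)}{b_{k-1}'(R)}=\frac{n-k+(k+1)\tau^2}{\tau\,(n+1-k+k\tau^2)},\qquad \beta=\frac{n+1}{n+1-k+k\tau^2},$$
$$\alpha=\frac{(n+1)(k+1-2\beta)+(n+1-k)\beta^2}{k}.$$
These formulas give
$$\tau\le\lambda\le1/\tau,\qquad |\alpha-n|\le C(n)\,(1-\tau^2).\tag{3.1}$$

**Lemma 3.1.** *On $\mathcal D$, for every $R>0$,*
$$(n+1)\Big(\frac{\tilde E_{k+1}}{\tilde E_k}-\lambda\Big)\le\alpha\Big(F-\frac1\tau\Big)+\beta^2(a-\tau).$$

*Proof.* By Newton's inequality,
$$\frac{\tilde E_{k+1}}{E_{k-1}}\le\frac{(n-k)F^2+(k+1)aF}{n+1}=\frac{(k+1)FG_0-F^2}{k}.$$
Divide by $G_0$ and use $F^2/G_0\ge2\beta F-\beta^2G_0$. This gives
$$(n+1)\tilde E_{k+1}/\tilde E_k\le\alpha F+\beta^2a .$$
At $\kappa_1=\dots=\kappa_n=1/\tau$, $a=\tau$, we have $F=\beta G_0$, so both steps are equalities. At that point $\tilde E_{k+1}/\tilde E_k=\lambda$. Hence $(n+1)\lambda=\alpha/\tau+\beta^2\tau$, and we subtract this identity. ∎

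## 4. The speed

The function $G_0$ need not vanish on $\partial\Gamma_k$, and it can be degenerate elliptic. We therefore modify it. Put $P=\tilde E_k/\tilde E_{k-1}$ and $\theta=P/G_0$. Then
$$\frac{n+1}{\theta}=n+2-k+(k-1)\,a\,\frac{E_{k-2}}{E_{k-1}},\tag{4.1}$$
so $0<\theta\le n+1$.

Fix a smooth, concave, nondecreasing function $\chi$ on $[0,\infty)$ with $\chi(s)=s$ for $s\le\frac12$ and $\chi(s)=1$ for $s\ge2$. For $N\ge4$ and $0<\varepsilon\le\frac12$, define on $\mathcal D$
$$G=(1-\varepsilon)\,G_0\,\chi(N\theta)+\varepsilon P .$$
Write $G^i=\partial G/\partial\kappa_i$ and $G_a=\partial G/\partial a$, and set
$$\mathcal T=\sum_iG^i+G_a,\qquad \mathcal A=\sum_iG^i\kappa_i^2+G_aa^2 .$$

**Lemma 4.1.**

1. *$G$ is smooth, concave, symmetric in $\kappa$ and homogeneous of degree one. Also $G(1,\dots,1)=1$, $G^i>0$, $G_a>0$ and $0<G\le NP$.*
2. *$1\le\mathcal T\le\Lambda$, where $\Lambda$ depends only on $n$ and $N$.*
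3. *If $\theta\ge2/N$, then $|G/G_0-1|\le n\varepsilon$. If $\theta<2/N$ and $a<1$, then $G\le G_0\le1$ and $\tilde E_{k+1}/\tilde E_k\le2/N$.*
4. *If $a<1$, then $\mathcal A+\mathcal T-2aG\ge(1-a^2)G^2$.*

*Proof.* (1) The function $(y,z)\mapsto y\chi(z/y)$ is concave and homogeneous on $(0,\infty)^2$. With $s=z/y$, its partial derivatives $\chi-s\chi'$ and $\chi'$ lie in $[0,1]$. Compose it with $(G_0,NP)$ and use (F3) and $\chi(s)\le s$. The term $\varepsilon P$ makes all partial derivatives positive.

(2) Concavity and Euler's identity give $1=G(1,\dots,1)\le\mathcal T$. For the upper bound, with $s=N\theta$,
$$dG=(1-\varepsilon)(\chi-s\chi')\,dG_0+\big((1-\varepsilon)N\chi'+\varepsilon\big)\,dP .$$
The partial derivatives of $P$ sum to at most $k$, by (F3). The coefficient of $dG_0$ vanishes unless $\theta\ge1/(2N)$. In that case (F3), $F>-ka$ and (4.1) give $\sum_iF^i\le k+2kN(n+1)$.

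(3) If $\theta\ge2/N$, then $G/G_0=1+\varepsilon(\theta-1)$, which gives the first claim.

Suppose $\theta<2/N\le\frac12$ and $a<1$. Then $G\le G_0$. By (4.1), $k\ge2$ and $E_{k-2}/E_{k-1}>1$. Hence $F<1$ by (F1), and so $G_0<1$. Finally, $\tilde E_{k+1}/\tilde E_k\le P=\theta G_0<2/N$.

(4) Where $\theta\ge2/N$, the function $G$ agrees to first order with $(1-\varepsilon)G_0+\varepsilon P$. This is a fixed convex combination of $F$, $a$ and $P$. So (F3) and Jensen's inequality give $\mathcal A\ge G^2$. Together with $\mathcal T\ge1$, this yields
$$\mathcal A+\mathcal T-2aG-(1-a^2)G^2\ge(1-aG)^2\ge0 .$$
Where $\theta<2/N$, we have $G\le1$. Also $\mathcal A+\mathcal T\ge2G$, by $x^2+1\ge2x$ and Euler's identity. Hence $\mathcal A+\mathcal T-2aG\ge2(1-a)G\ge(1-a^2)G^2$. ∎

## 5. The flow

Consider
$$\partial_tX=f\nu,\qquad f=1/G(\kappa,a).\tag{5.1}$$
Regard $G$ as a function of $(h,a)$, with derivatives $G^{ij}$ and $G_a$. It is jointly concave in $(h,a)$, because it is concave in $(\kappa,a)$ and symmetric in $\kappa$. Put $w=\nabla\log V$, so that $|w|^2=1-a^2-V^{-2}$, and
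$$\mathcal L=\partial_t-f^2\big(G^{ij}\nabla_i\nabla_j+G_a\nabla_w\big).$$

**Lemma 5.1.** *Along (5.1),*
$$\mathcal Lf=f^3(\mathcal A-\mathcal T),\tag{5.2}$$
$$\mathcal Lu=f^2u\,(\mathcal A+G_aV^{-2}),\tag{5.3}$$
$$\mathcal La=af^2(\mathcal A+\mathcal T-2aG)+2f^2G^{ij}a_iw_j .\tag{5.4}$$
*In an orthonormal principal frame at a point,*
$$\mathcal Lh_1^1\le f^2(\mathcal A+\mathcal T)\kappa_1-2f\kappa_1^2-2f^2G_a(\kappa_1-a)w_1^2 .\tag{5.5}$$

*Proof.* We use the standard identities (see [HL, §§2–3])
$$V_{ij}=Vg_{ij}-uh_{ij},\qquad u_i=h_i^jV_j,\qquad u_{ij}=V\nabla_wh_{ij}+Vh_{ij}-u(h^2)_{ij},$$
$$\partial_tV=uf,\qquad\partial_tu=V(f-\nabla_wf),\qquad\partial_th_i^j=-\nabla_i\nabla^jf-f(h^2-g)_i^j .$$
Since $u=aV$, they imply $a_i=(h-ag)_i^jw_j$, $\;\partial_ta=(1-a^2)f-\nabla_wf$, and
$$a_{ij}=\nabla_wh_{ij}+(1+a^2)h_{ij}-a(h^2+g)_{ij}-a_iw_j-a_jw_i .\tag{5.6}$$
We also have
$$G^{ij}g_{ij}=\mathcal T-G_a,\qquad G^{ij}h_{ij}=G-aG_a,\qquad G^{ij}(h^2)_{ij}=\mathcal A-a^2G_a,$$
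$$-\nabla_wf=f^2(G^{ij}\nabla_wh_{ij}+G_a\nabla_wa).$$

Equation (5.2) follows from $\partial_tf=-f^2(G^i_j\,\partial_th_i^j+G_a\partial_ta)$.

For (5.3), use $\nabla_wu=V\nabla_wa+u|w|^2$. The terms containing $\nabla h$ and $\nabla a$ cancel, leaving
$$\mathcal Lu=Vf-f^2\big[V(G-aG_a)-u(\mathcal A-a^2G_a)+uG_a|w|^2\big],$$
which is (5.3).

For (5.4), contract (5.6):
$$G^{ij}a_{ij}=G^{ij}\nabla_wh_{ij}+(1+a^2)G-a(\mathcal A+\mathcal T)-2G^{ij}a_iw_j .$$
Combining this with the formula for $\partial_ta$ gives (5.4).

For (5.5), Simons' identity reads
$$\nabla_1\nabla_1h_{ii}=\nabla_i\nabla_ih_{11}+(\kappa_i^2+1)\kappa_1-\kappa_i(\kappa_1^2+1).$$
Together with (5.6) and the concavity of $G$, it gives
$$\nabla_1\nabla_1G\le G^{ij}\nabla_i\nabla_jh_{11}+G_a\nabla_wh_{11}+(\mathcal A+\mathcal T)\kappa_1-G(\kappa_1^2+1)-2G_a(\kappa_1-a)w_1^2 .$$
Insert this into $\partial_th_1^1\le f^2\nabla_1\nabla_1G-f(\kappa_1^2-1)$. ∎

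**Proposition 5.2.** *Let $\Sigma_0$ be star-shaped with $\tilde\kappa\in\Gamma_k$. Then (5.1) has a smooth solution for all $t\ge0$, with $\tilde\kappa\in\mathcal D$. There are constants $c,C>0$, depending on $\Sigma_0$ and $N$ but not on $\varepsilon$, such that*
$$\sinh r\ge ce^t,\qquad V\le Ce^t,\qquad a\ge c,\qquad 1-a\le Ce^{-2t},\qquad f+|\kappa|\le Ce^t .\tag{5.7}$$

*Proof.* Write the hypersurfaces as radial graphs over $\mathbb S^n$. With $v=(1+|Dr|^2/\sinh^2r)^{1/2}$, the flow is equivalent to $\partial_tr=v/G$, where
$$a=\frac{\tanh r}{v},\qquad h=\frac1v\big(-D^2r+\sinh r\cosh r\,g_{\mathbb S^n}+2\coth r\,dr\otimes dr\big).$$
This equation is parabolic by Lemma 4.1(1). So a solution with $\tilde\kappa\in\mathcal D$ exists on a maximal interval $[0,t_*)$. On $\Sigma_0$, the function $G$ has positive upper and lower bounds independent of $\varepsilon$.

*Radius.* At a spatial maximum of $r$, all entries of $\tilde\kappa$ are at least $\tanh r$, so $\partial_tr\le\coth r$. At a spatial minimum they are at most $\coth r$, so $\partial_tr\ge\tanh r$. This gives the first two bounds.

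*Gradient.* At a spatial minimum of $a$, (5.4) and Lemma 4.1(4) give $\partial_ta\ge a(1-a^2)$. By ODE comparison,
$$a^{-2}-1\le e^{-2t}\max_{\Sigma_0}(a^{-2}-1).$$
This gives the next two bounds.

*Speed.* By (5.2) and (5.3), $\mathcal Lf/f<\mathcal Lu/u$. So $\max(f/u)$ is nonincreasing, and $f\le Cu\le Ce^t$.

*Curvature.* Suppose that the maximum of $\kappa_{\max}/f$ over a compact time interval $[0,t_1]$ is attained at a positive time. Choose the frame there so that $\kappa_1=\kappa_{\max}$. As usual, we apply the maximum principle to the component $h_1^1/f$.

If $\kappa_1\ge a$, then (5.2) and (5.5) give
$$0\le\frac{\mathcal Lh_1^1}{\kappa_1}-\frac{\mathcal Lf}{f}\le2f(f\mathcal T-\kappa_1),$$
so $\kappa_1/f\le\Lambda$. If $\kappa_1<a$, then $G\le a<1$, so $\kappa_1/f<1$. Hence $\kappa_{\max}\le Cf$ everywhere. Since $\sum_i\kappa_i>-a>-1$, the last bound in (5.7) follows.

*Continuation.* Suppose $t_*<\infty$. By (5.7) and $\tilde E_k\ge P^k\ge(G/N)^k$, the vector $\tilde\kappa$ stays in a compact subset of $\mathcal D$. Also $r$ stays bounded in $C^2$, and $\partial_tr$ stays bounded. The equation is therefore uniformly parabolic. Its right side $v/G$ is convex in $D^2r$, since $G$ is positive and concave and $a$ does not involve $D^2r$. Krylov's $C^{2,\gamma}$ estimate [Kr, §5.5] and Schauder theory bound all derivatives up to time $t_*$. The solution then extends past $t_*$, a contradiction. These higher estimates may depend on $\varepsilon$, but they are not used again. ∎

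## 6. Proof of Theorem A

Under the hypotheses of Theorem A, (F2) gives $E_j\ge0$ for $0\le j<\ell$. Also $h>0$ at a farthest point from $p$. Hence $I_j>0$ for $-1\le j<\ell$. By chaining adjacent indices, it suffices to prove the following for $0\le k\le n$.

> **$(A_k)$** If $\Omega$ is star-shaped, $\tilde\kappa\in\overline\Gamma_k$ and $I_{k-1}=b_{k-1}(R)$, then $I_k\ge b_k(R)$, with equality only for $\Omega=B_R(p)$.

**Step 0: the case $k=0$.** This is due to Li–Xu [LX]; we recall the argument. Integrate the plane vector $(u,\sqrt{V^2-u^2})$, which has length $V$. The triangle inequality, (2.1), (2.3) and the Euclidean isoperimetric inequality give
$$I_0^2\ge I_{-1}^2+|\partial K|^2\ge b_{-1}(R)^2+\omega_n^2\sinh^{2n}R=b_0(R)^2 .$$
Equality forces $a$ to be constant. Since $a=\tanh r$ at the maximum and at the minimum of $r$, the function $r$ is then constant.

Now let $k\ge1$ and assume $(A_0),\dots,(A_{k-1})$. For a domain as in $(A_k)$, define $R$ by $I_{k-1}=b_{k-1}(R)$. Take $\tau,\lambda,\alpha,\beta$ as in Section 3, and define the deficit
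$$D=I_k-b_k(R)=I_k-I_{k-1}/\tau .$$

**Step 1: the variation of the deficit.** By (2.2), under any normal speed $f$,
$$D'=(n+1)\int_\Sigma V(\tilde E_{k+1}-\lambda\tilde E_k)\,f\,d\mu.\tag{6.1}$$
By $(A_{k-1})$,
$$I_{k-2}\le b_{k-2}(R)=\tau I_{k-1},\quad\text{with equality only for }B_R(p).\tag{6.2}$$
Suppose $\tilde\kappa\in\Gamma_k$ everywhere. Integrate Lemma 3.1 against $VE_{k-1}\,d\mu$ and use (2.1):
$$(n+1)\int_\Sigma V\,\frac{\tilde E_{k+1}-\lambda\tilde E_k}{G_0}\,d\mu\le\alpha D+\beta^2(I_{k-2}-\tau I_{k-1})\le\alpha D .\tag{6.3}$$

**Step 2: a differential inequality.** To prove $D\ge0$, we may assume by Lemma 2.1 that $\tilde\kappa\in\Gamma_k$. Run (5.1) from $\Sigma$ with $N=4\coth R(0)$. By (2.2), $R(t)$ is increasing. So (3.1) gives $4/N\le\lambda\le N/4$ for all $t$.

We compare the integrands of (6.1) and (6.3) using Lemma 4.1(3).

* Where $\theta<2/N$, we have $\tilde E_{k+1}-\lambda\tilde E_k\le0$ and $f\ge1/G_0$. Replacing $f$ by $1/G_0$ can only increase the integrand.
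* Where $\theta\ge2/N$, we have $|f-1/G_0|\le n\varepsilon f$.

By (5.7), the quantities $V$, $f$, $|\tilde\kappa|$ and $|\Sigma_t|$ are bounded on bounded time intervals, uniformly in $\varepsilon$. Therefore
$$D'\le\alpha D+\varepsilon M(t),\tag{6.4}$$
where $M\ge0$ is a continuous function independent of $\varepsilon$.

**Step 3: comparison of growth rates.** All constants in this step are independent of $\varepsilon$ and $t$.

We have $I_{-1}\ge b_{-1}(\min r)$, so $(A_0),\dots,(A_{k-1})$ give $R(t)\ge\min r$. Thus $\sinh R(t)\ge ce^t$. It follows that $\coth R-1\le Ce^{-2t}$ and, by (3.1), $|\alpha-n|\le Ce^{-2t}$. Hence $A(t)=\int_0^t\alpha\,ds$ satisfies $|A(t)-nt|\le C$.

For $0\le j\le k-1$ we have $E_j>0$, so (2.1) and $a\ge c$ give $I_j\le I_{j-1}/c$. Therefore
$$I_{k-1}\le CI_{-1}\le Ce^{(n+1)t}.$$
Using (2.1) again, together with $E_k>-kE_{k-1}$ and $0<1-a\le Ce^{-2t}$, we obtain
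$$D(t)=\int_{\Sigma_t}(1-a)VE_k\,d\mu-(\coth R-1)I_{k-1}\ge-Ce^{-2t}I_{k-1}\ge-Ce^{(n-1)t}.$$
Integrating (6.4) now gives
$$D(0)\ge e^{-A(t)}D(t)-\varepsilon\int_0^te^{-A}M\,ds\ge-Ce^{-t}-C\varepsilon\int_0^tM\,ds .$$
Let $\varepsilon\to0$ and then $t\to\infty$. This proves $D(0)\ge0$.

**Step 4: equality.** Suppose that $\Omega$ is as in $(A_k)$ and $D=0$. The set $U=\{x\in\Sigma:\tilde\kappa\in\Gamma_k\}$ is open, and it contains a farthest point from $p$.

Small normal variations of either sign with compact support in $U$ preserve the hypotheses of $(A_k)$, so they keep $D\ge0$. By (6.1), $\tilde E_{k+1}=\lambda\tilde E_k$ on $U$. By (F1), $\tilde E_j\ge\lambda^j>0$ on $U$ for $1\le j\le k$. So $U$ is also closed, and $U=\Sigma$.

Now (6.3) applies, and its left side vanishes. Hence $I_{k-2}\ge\tau I_{k-1}$, and (6.2) gives $\Omega=B_R(p)$. This proves $(A_k)$, and Theorem A follows. ∎

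**Proof of the Corollary.** De Lima and Girão [dLG, Theorem 1.1] proved that $I_1\ge b_1(R)$ for star-shaped, strictly mean convex $\Sigma$ with $|\Sigma|=\omega_n\sinh^nR$. By Lemma 2.1 this extends to $E_1\ge0$. Now apply Theorem A with $j=1$, including its equality case. ∎

## 7. Proof of Theorem B

Let $\mathcal B$ be $\frac1{k(k+1)}$ times the Hessian of $E_{k+1}$ at $h$, viewed as a bilinear form on symmetric matrices. Then $\mathcal B(\mathrm{Id},Z)$ is a positive multiple of $\operatorname{tr}(T_{k-1}Z)$. We use the following criterion of Bi and Hu.

> **[BH, Theorem 2.6 and Corollary 2.8].** Let $2\le k\le n-1$. Suppose that at every point $T_{k-1}>0$, $ST_k\ge0$, and $\mathcal B(Z,Z)\le0$ whenever $\operatorname{tr}(T_{k-1}Z)=0$. Then (1.2) holds, with equality exactly for geodesic balls.

They verify the third condition by Gårding's theorem, which requires $\kappa\in\overline\Gamma_{k+1}$. We show that it follows from the first two conditions. Let
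$$\mathcal C=\{\kappa\in\mathbb R^n:(\kappa|i)\in\Gamma_k\text{ for all }i\}.$$
This is an open convex cone containing $\Gamma_{k+1}$.

**Lemma 7.1.** *If $\kappa\in\overline{\mathcal C}$, then $\mathcal B$ has at most one positive eigenvalue.*

*Proof.* By continuity we may assume $\kappa\in\mathcal C$. In a principal frame, $\mathcal B(Z,Z)$ is a positive multiple of
$$\sum_{i\ne j}\sigma_{k-1}(\kappa|ij)\,(Z_{ii}Z_{jj}-Z_{ij}^2),$$
and the coefficients are positive by (F2). So it suffices to treat the $n\times n$ Hessian $H$ of $\sigma_{k+1}(\kappa)$. At $(1,\dots,1)$ it has one positive and $n-1$ negative eigenvalues. Since $\mathcal C$ is connected, it is enough to show that $H$ is nonsingular on $\mathcal C$.

Suppose $Hz=0$, and order the entries so that $\kappa_n>0$ is the largest. Let a dot denote the derivative along $\kappa+tz$ at $t=0$. The equation $Hz=0$ says that $\dot\sigma_k(\kappa|i)=0$ for every $i$. Put $x=(\kappa|n)\in\Gamma_k$, so that $\dot\sigma_k(x)=0$. For $i<n$ put
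$$m_i=\sigma_{k-1}(x|i)>0,\qquad y_i=\dot m_i/m_i,\qquad d_i=\kappa_n-\kappa_i\ge0 .$$
Differentiating the identity $\sigma_k(\kappa|i)=\sigma_k(x)+d_im_i$ gives
$$z_i=z_n+d_iy_i .\tag{7.1}$$
With sums over $i<n$, set
$$W=\sum m_i,\qquad Y=\sum m_id_iy_i,\qquad Q=\sum m_id_iy_i^2 .$$

From $0=\dot\sigma_k(x)=\sum m_iz_i$ and (7.1), we get $z_n=-Y/W$. Euler's identity gives $\sum\kappa_i\dot m_i=(k-1)\dot\sigma_k(x)=0$, so $\sum m_iy_i=Y/\kappa_n$. By Cauchy–Schwarz,
$$Y^2\le Q\sum m_id_i=Q\big(\kappa_nW-k\sigma_k(x)\big).$$
Therefore
$$\ddot\sigma_k(x)=\sum m_iy_iz_i=Q-\frac{Y^2}{\kappa_nW}\ge\frac{k\sigma_k(x)}{\kappa_nW}\,Q .$$
On the other hand, $\dot\sigma_k(x)=0$ and the concavity of $\sigma_k^{1/k}$ give $\ddot\sigma_k(x)\le0$. Hence $Q=0$, so every $d_iy_i$ vanishes. Then $Y=0$ and $z_n=0$, and (7.1) gives $z=0$. ∎

*Proof of Theorem B.* The set $U=\{x\in\Sigma:\kappa\in\Gamma_k\}$ is open and nonempty. We first show that $\kappa\in\overline{\mathcal C}$ on $U$.

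At a point of $U$, let $\kappa_n$ be the largest principal curvature. The hypothesis $ST_k\ge0$ says that $(\kappa_i-a)\sigma_k(\kappa|i)\ge0$ for all $i$. Since $\sum_i\sigma_k(\kappa|i)=(n-k)\sigma_k>0$, some $j$ has $\sigma_k(\kappa|j)>0$, and then $\kappa_j\ge a$. Either $\kappa_n=\kappa_j$ or $\kappa_n>a$. In both cases $\sigma_k(\kappa|n)\ge0$. As $(\kappa|n)\in\Gamma_{k-1}$, we get $(\kappa|n)\in\overline\Gamma_k$.

Up to order, each $(\kappa|i)$ is obtained from $(\kappa|n)$ by increasing one entry, so it also lies in $\overline\Gamma_k$. By (F2), $\kappa+\delta(1,\dots,1)\in\mathcal C$ for all $\delta>0$. Thus $\kappa\in\overline{\mathcal C}$, and in particular $T_k\ge0$ on $\overline U$.

Next we show $U=\Sigma$. At a point of $\overline U\setminus U$ we would have $\operatorname{tr}T_k=(n-k)\sigma_k=0$, hence $T_k=0$ and $hT_{k-1}=0$. Since $T_{k-1}>0$, this gives $h=0$. But then $T_{k-1}=0$ because $k\ge2$, a contradiction.

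By Lemma 7.1, $\mathcal B$ has at most one positive eigenvalue at every point. Since $\mathcal B(\mathrm{Id},\mathrm{Id})>0$, the form $\mathcal B$ is nonpositive on the $\mathcal B$-orthogonal complement of $\mathrm{Id}$. This is the third condition of the criterion. ∎

## 8. Examples

### The hypotheses of Theorems A and B are strictly weaker

Take a geodesic sphere, a point $x_0$ on it, normal coordinates $y$ at $x_0$, and a symmetric matrix $B$. Consider the normal graph of
$$-\tfrac12\,\eta(|y|)\,\langle(B-h(x_0))y,y\rangle .$$
Here $\eta$ is a logarithmic cutoff: $0\le\eta\le1$, $\eta=1$ near $0$, and both its support and $\sup_s(s|\eta'|+s^2|\eta''|)$ are as small as we like.

The graph is $C^1$-close to the sphere. Its second fundamental form equals $B$ at $x_0$, and stays arbitrarily close to the segment from $h(x_0)$ to $B$. So any open condition on $(h,a)$ that is convex in $h$ is preserved, provided it holds on the sphere and at $(B,a(x_0))$.

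* For Theorem A with $\ell\ge1$, take a sphere centred at $p$ and $B=\operatorname{diag}(1,\dots,1,-\delta,0,\dots,0)$, with $\ell-1$ ones and $\delta>0$ small. The resulting domain is star-shaped with $\tilde\kappa\in\Gamma_\ell$, but $E_\ell(x_0)<0$.
* For Theorem B with $k\le n-2$, take a sphere with $p$ outside and a point with $a(x_0)<0$. Let $B=\delta\operatorname{diag}(-s,1,\dots,1)$, with $\delta>0$ small and $\frac{n-k-1}{k+1}<s<\frac{n-k-1}{k}$. The resulting domain has $\kappa\in\mathcal C$ and $S>0$, so Theorem B applies, but $E_{k+1}(x_0)<0$.

### Proof of Proposition C

We perturb a cap body, the classical equality case of Minkowski's quadratic inequality. Fix $R>0$ and put $\tau=\tanh R$. Let $K\subset\mathbb R^{n+1}$ be the convex hull of the ball of radius $\sinh R$ about $0$ and an exterior point. By (2.3), $a\equiv\tau$ on $\pi^{-1}(\partial K)$ away from the tip.

Define smooth convex bodies $K_m$ by two local changes. Round off the tip with a fixed smooth convex cap scaled by $1/m$. Smooth the junction of the cone and the sphere in a strip of width $1/m$, keeping the curvature bounded there. By (2.3), $\Omega_m=\pi^{-1}(K_m)$ satisfies $h\ge ag>0$.

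For $0\le j\le n-1$, the modified regions contribute $O(1/m)$ to $\int VE_j\,d\mu$ and to $\int aVE_j\,d\mu$. Hence $I_j(\Omega_m)$ converges to some $J_j>0$ for $-1\le j\le n-1$, and (2.1) gives
$$J_{j-1}=\tau J_j\qquad(0\le j\le n-1).$$
In particular $J_k^2=J_{k-1}J_{k+1}$.

On the conical part, $S$ vanishes in the direction of the generators. By rotational symmetry, $\tilde\kappa=(\tau,\rho,\dots,\rho,\tau)$ there, and $\rho\to\infty$ at the tip. The function
$$q=2\tilde E_{k+1}-\tau^{-1}\tilde E_k-\tau\tilde E_{k+2}$$
is a polynomial in $\rho$. Its value at $\rho=\tau$ is $-\tau^{k-1}(1-\tau^2)^2\ne0$, so $q$ does not vanish identically on the conical part. Choose a smooth $f$ with compact support in the open conical part such that $\int Vqf\,d\mu<0$.

For large $m$, deform $\partial\Omega_m$ to the normal graph of $sf$. This changes $I_j$ by an amount $\delta_j(s)$ that is independent of $m$. By (2.2),
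$$\frac d{ds}\Big|_{s=0}\Big[(J_k+\delta_k)^2-(J_{k-1}+\delta_{k-1})(J_{k+1}+\delta_{k+1})\Big]=(n+1)J_k\int Vqf\,d\mu<0 .$$
Fix $s>0$ so small that the bracket is negative and $h>0$ persists on the support of $f$. For large $m$, the deformed domain has $h>0$, contains $p$ in its interior, and satisfies $I_k^2<I_{k-1}I_{k+1}$. ∎
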